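\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmIntro}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{qstIntro}{Question}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Ha}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Forb}{\operatorname{Forb}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sz}{\operatorname{Sz}}

\begin{document}

\baselineskip=17pt

\title[Homogeneous locally finite groups]
{Homogeneous locally finite groups beyond Hall's universal group}
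\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the finite groups with no subgroup isomorphic to $A_5$ form a Fra\"{i}ss\'e class. The same holds when $A_5$ is replaced by any family of nontrivial finite groups without nontrivial abelian normal subgroups. The limits are analogues of Henson's graphs for Hall's universal group. In particular, there are continuum many countable simple homogeneous locally finite groups.

Every nonsolvable finite group fails to embed in one of the groups we construct, and so does the solvable group $S_3\wr C_2$.

In the opposite direction, we prove that a homogeneous locally finite group either is virtually locally solvable or has every finite group as a section. It follows that Hall's group is the only infinite homogeneous group that is the union of a chain of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

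A locally finite group is homogeneous if each isomorphism between two of its finite subgroups is the restriction of an automorphism. By Fra\"{i}ss\'e's theorem, the countable groups of this kind correspond to the hereditary classes of finite groups with the amalgamation property. The class of all finite groups gives Hall's universal group $\Ha$ \cite{Hal}, just as the class of all finite graphs gives the random graph. Sklinos and Song \cite{SS} recently made this parallel concrete by realizing the random graph as the Cayley graph of $\Ha$ with respect to the elements of any given order $m\geq 7$.

For graphs, all the other amalgamation classes are known. Henson \cite{Hen} showed that one may forbid a complete graph. Lachlan and Woodrow \cite{LW} proved that, up to complementation, the only further countably infinite homogeneous graphs are disjoint unions of complete graphs. It is natural to ask how far the parallel extends.

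\begin{qstIntro}
Does Hall's universal group have analogues of Henson's graphs?
\end{qstIntro}

For example, can any two finite groups that do not contain $A_5$ be amalgamated over a common subgroup without creating a copy of $A_5$? The classical amalgams are built inside symmetric groups and give no control over the new subgroups.

Cherlin and Felgner \cite{CF1} described the homogeneous solvable groups, apart from certain nilpotent groups of class $2$, of which Saracino and Wood \cite{SW} had constructed continuum many. The finite homogeneous groups were classified by Cherlin and Felgner \cite{CF2} and by Li \cite{Li}. Hickin's universal central extensions \cite{Hic} are relatives of $\Ha$ that are homogeneous over their centers. Rzepecki \cite{Rz} studied the \emph{inner ultrahomogeneous} groups, in which isomorphisms between finitely generated subgroups are induced by conjugation. To our knowledge, $\Ha$ has been the only known countable homogeneous locally finite group that is not virtually solvable.

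We answer the question affirmatively. Given a class $\cF$ of finite groups, call a group \emph{$\cF$-free} if none of its subgroups is isomorphic to a member of $\cF$.

\begin{thmIntro}\label{thm:A}
Let $\cF$ be a class of nontrivial finite groups, none of which has a nontrivial abelian normal subgroup. Then the finite $\cF$-free groups form a Fra\"{i}ss\'e class. Its limit is infinite, simple and inner ultrahomogeneous, and contains every countable locally finite $\cF$-free group.

In particular, there are $2^{\aleph_0}$ countable simple homogeneous locally finite groups, no two of which are elementarily equivalent.
\end{thmIntro}

The proof starts from an arbitrary finite amalgam of $B_1$ and $B_2$ over $A$, viewed as a quotient of $B_1*_AB_2$. We repeatedly pass to a larger quotient, each time with an abelian kernel. A subgroup from $\cF$ cannot meet such a kernel, so every forbidden subgroup comes from one at the preceding stage. If one of them survived all the stages, it would act on an infinite tower of homology covers of a finite graph. It would then fix a vertex and embed in $B_1$ or $B_2$. This last step is a form of the fixed point theorem of Zalesskii and Melnikov \cite{ZM} for profinite trees. We give a direct proof in terms of finite graphs.

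The method also applies to some forbidden groups that do have abelian normal subgroups.

\begin{thmIntro}\label{thm:B}
Let $F$ be a nonsolvable finite group, or the solvable group $S_3\wr C_2$. Then there is a countably infinite simple inner ultrahomogeneous locally finite group in which $F$ does not embed.
\end{thmIntro}

By contrast, Rzepecki \cite{Rz} showed that an inner ultrahomogeneous torsion group of infinite exponent contains every finite abelian group.

A group \emph{involves} $Q$ if $Q$ is a section of it, that is, a quotient of a subgroup. Although our groups omit many finite subgroups, they involve all finite groups. Using the classification of finite simple groups, we show that this cannot be avoided.

\begin{thmIntro}\label{thm:C}
A homogeneous locally finite group either has a locally solvable normal subgroup of finite index or involves every finite group.
\end{thmIntro}

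This yields two characterizations of $\Ha$ that do not mention universality. It is the only infinite homogeneous group that is the union of a chain of finite simple groups. It is also the only countable homogeneous locally finite group that is not virtually locally solvable and whose class of finite subgroups is closed under quotients.

We do not obtain a list of all the groups in the second alternative of Theorem~\ref{thm:C}. In particular, we do not know whether they are all simple, or all inner ultrahomogeneous.

\section{Preliminaries}

\subsection{Homogeneous groups}

Classes of groups are closed under isomorphism. A class is \emph{hereditary} if it is nonempty and closed under subgroups. The \emph{age} of a locally finite group is the class of finite groups that embed in it. We write $\Forb(\cF)$ for the class of finite $\cF$-free groups, and $\Rad(F)$ for the largest solvable normal subgroup of a finite group $F$.

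A hereditary class $\cK$ of finite groups is a \emph{Fra\"{i}ss\'e class} if any two embeddings $A\to B_1$ and $A\to B_2$ between members of $\cK$ can be completed to a commutative square of embeddings in $\cK$. Joint embedding is the case $A=1$.

\begin{thm}[Fra\"{i}ss\'e, see {\cite[Section~7.1]{Hod}}]\label{thm:Fraisse}
A Fra\"{i}ss\'e class $\cK$ of finite groups is the age of a countable homogeneous locally finite group $G$, unique up to isomorphism. If $A\leq B\in\cK$, then every embedding of $A$ in $G$ extends to $B$. Every countable locally finite group whose age is contained in $\cK$ embeds in $G$.
\end{thm}

For $A\leq G$, let $\Aut_G(A)$ denote the group of automorphisms of $A$ induced by the normalizer $N_G(A)$.

\begin{lemma}\label{lem:normal}
If $G$ is homogeneous and $A\leq G$ is finite, then $\Aut_G(A)$ is normal in $\Aut(A)$.
\end{lemma}

\begin{proof}
Extend $\alpha\in\Aut(A)$ to $\hat\alpha\in\Aut(G)$. If $\beta\in\Aut(A)$ is induced by $g\in N_G(A)$, then $\alpha\beta\alpha^{-1}$ is induced by $\hat\alpha(g)$.
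\end{proof}

\subsection{Virtually free groups and homology covers}

Our graphs are oriented and may have loops and multiple edges. Morphisms and group actions preserve the orientation, while a path may cross an edge in either direction. If $H$ acts on $X$, then $X^H$ is the subgraph of fixed vertices and fixed edges.

Let $p$ be a prime. We regard a path as an element of the chain group $C_1(X;\F_p)$, and $H_1(X;\F_p)$ as the kernel of the boundary map $\partial$. We will often use the following observation. If a chain $c$ is supported on a subgraph $Y$ containing the vertices $u,v$, and $\partial c=v-u$, then $u$ and $v$ lie in the same component of $Y$. Indeed, the coefficients of $\partial c$ add up to zero on each component.

\begin{defn}
A morphism $X'\to X$ is \emph{$p$-null} if it induces the zero map $H_1(X';\F_p)\to H_1(X;\F_p)$.
\end{defn}

A composite is $p$-null as soon as one of its factors is. The restriction of a $p$-null morphism to subgraphs is again $p$-null.

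\begin{thm}[{\cite{KPS}, \cite{Ser}}]
A finitely generated group $\Delta$ is virtually free if and only if it acts on a tree $T$ with finite vertex stabilizers and finite quotient graph. In this case $\Delta$ is residually finite, and each finite subgroup of $\Delta$ fixes a vertex of $T$.
\end{thm}

In particular, amalgamated products and HNN extensions of finite groups are virtually free, and their finite subgroups embed in the vertex groups.

Fix $\Delta$ and $T$ as in the theorem. For a torsion-free normal subgroup $R$ of finite index in $\Delta$ and an integer $m\geq 2$, put
\[
 X_R=R\backslash T,\qquad R^{(m)}=[R,R]R^m.
\]

\begin{lemma}\label{lem:covers}
With this notation, the following hold.
\begin{enumerate}
\item The group $\Delta/R$ acts on the finite connected graph $X_R$, and every vertex stabilizer is isomorphic to a finite subgroup of $\Delta$.
\item The subgroup $R^{(m)}$ is normal of finite index in $\Delta$, and the covering $X_{R^{(m)}}\to X_R$ is $p$-null for every prime $p$ dividing $m$.
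\item For $p$ prime, there is an isomorphism of $\Delta/R$-modules $R/R^{(p)}\to H_1(X_R;\F_p)$. It sends $w$ to the projection of any path in $X_{R^{(p)}}$ from any vertex $y$ to $wy$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $R$ acts freely on $T$, so $R\cong\pi_1(X_R)$. The stabilizer of the vertex $Rv$ is $R\Delta_v/R\cong\Delta_v$, which gives (1). Statement (3) is the Hurewicz isomorphism with coefficients in $\F_p$. It is equivariant because $g\in\Delta$ carries a path from $y$ to $wy$ to a path from $gy$ to $(gwg^{-1})gy$. Finally, $R^{(m)}$ is characteristic of finite index in $R$, and it lies in $R^{(p)}$ when $p$ divides $m$. This gives (2).
\end{proof}

\subsection{Finite groups}

The results in this subsection are needed only in Section~\ref{sec:sections}. For a finite $p$-group $P$, let $\Omega_1(P)$ be the subgroup generated by the elements of order $p$.

\begin{fact}[{\cite[Theorems~5.3.10 and~5.3.15]{Gor}}]\label{fact:coprime}
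Let $y$ be an automorphism of a finite $p$-group $P$, of order prime to $p$. If $p$ is odd and $y$ is trivial on $\Omega_1(P)$, then $y=1$. If $N$ is a $y$-invariant normal subgroup of $P$, then $C_{P/N}(y)=C_P(y)N/N$.
\end{fact}

\begin{fact}[Roseblade {\cite{Ros}}]\label{fact:rank}
If all abelian subgroups of a finite $p$-group $P$ have rank at most $r$, then $P$ can be generated by $3r^2$ elements.
\end{fact}

Indeed, a maximal abelian normal subgroup of $P$ is self-centralizing, and by \cite{Ros} a $p$-group of automorphisms of an abelian $p$-group of rank $r$ needs at most $r(5r-1)/2$ generators.

We collect some standard consequences of the classification of finite simple groups, for which we refer to \cite{GLS}.

\begin{fact}\label{fact:CFSG}
Let $S$ range over the nonabelian finite simple groups.
\begin{enumerate}
\item The order of $S$ is divisible by $3$ or by $5$, and $\operatorname{Out}(S)$ is solvable.
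\item For each $d$ there is an $n$ such that every $S$ not containing $A_d$ has a faithful linear representation of degree at most $n$ over a finite field. All but finitely many of these $S$ are of Lie type and of rank at most $n$.
\item Only finitely many $S$ are of Lie type in two characteristics, and $A_N$ is not of Lie type for $N\geq 9$. If $S$ is of Lie type with field parameter $q$, then $S$ involves $\PSL_2(q)$ or is the Suzuki group $\Sz(q)$.
\item Let $S$ be $\SL_2(2^f)$ or $\Sz(2^f)$, with $f\geq 5$. Then $S$ has trivial Schur multiplier. The center of a Sylow $2$-subgroup $P$ is elementary abelian of order $2^f$, and $N_S(P)$ contains an element of order $2^f-1$ that acts nontrivially on it.
\end{enumerate}
\end{fact}

\begin{thm}[Larsen and Pink, {\cite[Theorem~0.2]{LP}}]\label{thm:LP}
For each $n$ there is a constant $J(n)$ with the following property. If $\mathbb K$ is a field of characteristic $\ell>0$, then every nonabelian simple section of order greater than $J(n)$ of a finite subgroup of $\GL_n(\mathbb K)$ is of Lie type in characteristic $\ell$.
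\end{thm}

\section{Fixed points in towers of graphs}

This section proves the fixed point theorem on which our constructions rest. It corresponds to the theorem of Zalesskii and Melnikov that a finite group acting on a profinite tree fixes a vertex (see \cite{ZM} and \cite[Chapter~4]{Rib}).

\begin{defn}
Let $S$ be a finite group. An \emph{$S$-tower} is an infinite sequence
\[
 X_0\longleftarrow X_1\longleftarrow X_2\longleftarrow\cdots
\]
of nonempty finite connected graphs with actions of $S$, in which each morphism is equivariant and is $p$-null for every prime $p$ dividing $|S|$. A subgroup $H\leq S$ is \emph{elliptic} if $X_n^H\neq\emptyset$ for all $n$.
\end{defn}

The actions need not be faithful, and the morphisms need not be coverings.

\begin{lemma}\label{lem:pgroup}
Let a finite $p$-group $P$ act on connected graphs $X'$ and $X$, and let $f\colon X'\to X$ be equivariant and $p$-null.
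\begin{enumerate}
\item The image of $(X')^P$ lies in a single component of $X^P$.
\item If $|P|=p$, then $X^P\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\gamma$ be a path between vertices $u,v$ of $(X')^P$, and put $c=f_*\gamma\in C_1(X;\F_p)$. For $g\in P$, the chain $g\gamma-\gamma$ is a cycle, so $gc=c$. Hence $c=c_0+c_1$, where $c_0$ is supported on $X^P$ and $c_1$ is a linear combination of sums of nontrivial orbits of edges. Each such orbit has length divisible by $p$, so $\partial c_1$ has coefficient zero at every fixed vertex. On the other hand, $\partial c_1=f(v)-f(u)-\partial c_0$ is supported on fixed vertices. Thus $\partial c_0=f(v)-f(u)$, and (1) follows.

For (2), let $P=\langle g\rangle$ and suppose that $X^P=\emptyset$. Then $P$ acts freely on the vertices and edges of $X$. Choose a vertex $v$ of $X'$ and a path $\gamma$ from $v$ to $gv$, and put $c=f_*\gamma$. Since $\sum_{i<p}g^i\gamma$ is a cycle, we have $\sum_{i<p}g^ic=0$. By freeness, $c=(g-1)b$ for some chain $b$. Therefore
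\[
 (g-1)\bigl(\partial b-f(v)\bigr)=\partial c-\bigl(gf(v)-f(v)\bigr)=0.
\]
The coefficients of $\partial b-f(v)$ are thus constant on orbits of length $p$, and their sum is zero. But their sum is $-1$, a contradiction.
\end{proof}

In the next two lemmas, $S\neq 1$ and $(X_n)$ is an $S$-tower. We fix a prime $\ell$ dividing $|S|$.

\begin{lemma}\label{lem:connected}
For every $H\leq S$, the image of $X_{n+2}^H$ lies in a single component of $X_n^H$.
\end{lemma}

\begin{proof}
Take two vertices of $X_{n+2}^H$, with images $u',v'$ in $X_{n+1}$ and $u,v$ in $X_n$. Let $c\in C_1(X_n;\F_\ell)$ be the image of a path from $u'$ to $v'$. Since $X_{n+1}\to X_n$ is $\ell$-null, $c$ does not depend on the path. If $P$ is a Sylow subgroup of $H$, then Lemma~\ref{lem:pgroup}(1) allows us to choose the path in $X_{n+1}^P$. Hence $c$ is supported on $X_n^P$. The Sylow subgroups generate $H$, so $c$ is supported on $X_n^H$. As $\partial c=v-u$, the result follows.
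\end{proof}

\begin{lemma}\label{lem:Helly}
Let $H_1,\ldots,H_k\leq S$. If $\langle H_i,H_j\rangle$ is elliptic for all $i,j$, then $\langle H_1,\ldots,H_k\rangle$ is elliptic.
\end{lemma}

\begin{proof}
We first treat three subgroups $A,B,C$. Choose vertices $x,y,z$ of $X_{n+3}$ fixed by $\langle B,C\rangle$, $\langle A,C\rangle$ and $\langle A,B\rangle$, respectively, and use the same letters for their images. By Lemma~\ref{lem:connected}, there are paths from $y$ to $z$ in $X_{n+1}^A$, from $z$ to $x$ in $X_{n+1}^B$, and from $x$ to $y$ in $X_{n+1}^C$. Together they form a cycle, so their images in $C_1(X_n;\F_\ell)$ satisfy
\[
 c_A+c_B+c_C=0.
\]
It follows that $c_C$ is supported on the union of $X_n^{\langle A,C\rangle}$ and $X_n^{\langle B,C\rangle}$. The first of these subgraphs contains $y$, the second contains $x$, and $\partial c_C=y-x$. Hence they have a common vertex, which is fixed by $\langle A,B,C\rangle$.

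For $k>3$, replace $H_{k-1}$ and $H_k$ by the subgroup they generate. The case of three subgroups shows that the hypothesis is preserved, and we conclude by induction.
\end{proof}

\begin{thm}\label{thm:fixed}
Let $S$ be a finite group and let $(X_n)$ be an $S$-tower. Then $S$ fixes a vertex of every $X_n$.
\end{thm}

\begin{proof}
We argue by induction on $|S|$. We may assume that $S\neq 1$ and that all proper subgroups of $S$ are elliptic.

Suppose that $N$ is a nontrivial proper normal subgroup of $S$. By Lemma~\ref{lem:connected}, there is a unique component $Y_n$ of $X_n^N$ containing the image of the nonempty graph $X_{n+2}^N$. That image is $S$-invariant, and hence so is $Y_n$. The image of $Y_{n+1}$ in $X_n^N$ is connected and contains the image of $X_{n+3}^N$, so it lies in $Y_n$. Thus $(Y_n)$ is an $S/N$-tower, and the induction hypothesis applies.

Now let $S$ be simple. If its order is prime, we use Lemma~\ref{lem:pgroup}(2). Otherwise $S$ has even order by the Feit--Thompson theorem \cite{FT}, so it is generated by its involutions. Any two involutions generate a solvable, and therefore proper, subgroup. By Lemma~\ref{lem:Helly}, $S$ is elliptic.
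\end{proof}

\section{Forbidden subgroups}

We now prove Theorem~\ref{thm:A}. It is convenient to establish a property stronger than amalgamation, from which the other assertions also follow.

\begin{defn}
A hereditary class $\cK$ of finite groups is \emph{arboreal} if the following holds for every finitely generated virtually free group $\Delta$ whose finite subgroups belong to $\cK$. Each subgroup of finite index in $\Delta$ contains a normal subgroup $N$ of $\Delta$ with $\Delta/N\in\cK$.
\end{defn}

In this situation, residual finiteness shows that any given finite subset of $\Delta$ maps injectively to some quotient in $\cK$.

\begin{thm}\label{thm:arboreal}
Every arboreal class $\cK$ is a Fra\"{i}ss\'e class. Its limit $G$ is inner ultrahomogeneous and simple, and involves every finite group.
\end{thm}

\begin{proof}
Let $B_1,B_2\in\cK$ have a common subgroup $A$. The finite subgroups of $B_1*_AB_2$ belong to $\cK$. Any quotient in $\cK$ to which $B_1\cup B_2$ maps injectively is the required amalgam.

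Let $\varphi$ be an isomorphism between two subgroups of a finite group $A\leq G$. The HNN extension of $A$ along $\varphi$ has a quotient $E\in\cK$ in which $A$ embeds. By Theorem~\ref{thm:Fraisse}, $E$ embeds in $G$ over $A$, and the image of the stable letter induces $\varphi$. Thus $G$ is inner ultrahomogeneous. In particular, elements of the same order are conjugate in $G$.

To prove simplicity, let $1\neq a\in G$ and $n\geq 2$. Map $\Delta=\langle a\rangle*\langle t\rangle$, where $t$ has infinite order, onto $C_n\wr\langle a\rangle$ by sending $t$ to a generator of one coordinate of the base group. The image of $[a,t]$ has order $n$. This map factors through a quotient $E\in\cK$, which embeds in $G$ over $\langle a\rangle$. The normal closure of $a$ in $G$ therefore contains an element of order divisible by $n$. Hence it contains an element of order $n$, and so all such elements. Since $n$ was arbitrary, it equals $G$.

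Finally, every finite group is a quotient of a free group of finite rank, and the quotient map factors through a member of $\cK$.
\end{proof}

\begin{rmk}
As Sklinos and Song \cite{SS} observed for $\Ha$, the random graph is a Cayley graph of $G$. By Cameron and Johnson \cite[Theorem~3.1]{CJ}, it suffices to find, for each finite $A\leq G$, an element $x\notin A$ with $(a^{-1}x)^2\notin A$ for all $a\in A$. The generator $t$ has this property in $A*\langle t\rangle$. It keeps it in a suitable quotient in $\cK$, which embeds in $G$ over $A$.
\end{rmk}

We will apply the fixed point theorem in the following form.

\begin{lemma}\label{lem:thread}
Let $\Delta$ be finitely generated and virtually free, and let $R_0\geq R_1\geq\cdots$ be torsion-free normal subgroups of finite index. Suppose that there are subgroups $F_n\leq\Delta/R_n$ such that the projections restrict to isomorphisms $F_{n+1}\to F_n$. If every morphism $X_{R_{n+1}}\to X_{R_n}$ is $p$-null for all primes $p$ dividing $|F_0|$, then $F_0$ embeds in $\Delta$.
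\end{lemma}

\begin{proof}
Identify all the $F_n$ with $F_0$ by the projections. Then $(X_{R_n})$ is an $F_0$-tower. By Theorem~\ref{thm:fixed}, $F_0$ fixes a vertex of $X_{R_0}$, and Lemma~\ref{lem:covers}(1) applies.
\end{proof}

\begin{thm}\label{thm:main}
Let $\cF$ be a class of nontrivial finite groups without nontrivial abelian normal subgroups. Then $\Forb(\cF)$ is arboreal.
\end{thm}

\begin{proof}
Let $\Delta$ be a finitely generated virtually free $\cF$-free group. Inside a given subgroup of finite index, choose a torsion-free normal subgroup $R_0$ of finite index. Put
\[
 m=2|\Delta/R_0|,\qquad R_{n+1}=R_n^{(m)},\qquad Q_n=\Delta/R_n.
\]
Let $\Sigma_n$ be the finite set of subgroups of $Q_n$ that belong to $\cF$. We must show that some $\Sigma_n$ is empty.

The kernel of $Q_{n+1}\to Q_n$ is abelian, so it meets each member of $\Sigma_{n+1}$ trivially. Thus each member of $\Sigma_{n+1}$ maps isomorphically onto a member of $\Sigma_n$. If no $\Sigma_n$ is empty, K\"onig's lemma gives $F_n\in\Sigma_n$ such that $F_{n+1}$ maps isomorphically onto $F_n$ for all $n$. The order of $F_0$ divides $m$. By Lemmas~\ref{lem:covers}(2) and~\ref{lem:thread}, $F_0$ embeds in $\Delta$, a contradiction.
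\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The first part follows from Theorems~\ref{thm:Fraisse}, \ref{thm:arboreal} and~\ref{thm:main}. For a set $I$ of primes, let $G_I$ be the limit obtained by forbidding the simple groups $\SL_2(2^p)$ with $p\in I$. When $p$ is prime, all proper subgroups of $\SL_2(2^p)$ are solvable, so none of these groups embeds in another. Hence $\SL_2(2^p)$ embeds in $G_I$ if and only if $p\notin I$. Containing a given finite group is expressed by an existential sentence, so the groups $G_I$ have distinct theories.
\end{proof}

We can allow abelian normal subgroups in the forbidden groups, provided that we forbid the corresponding quotients as well.

\begin{thm}\label{thm:general}
Let $\cF$ be a class of nontrivial finite groups satisfying the following conditions.
\begin{enumerate}[\rm(a)]
\item If $F\in\cF$ and $A$ is an abelian normal subgroup of $F$, then $F/A\in\cF$.
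\item For each $k$, the groups $F\in\cF$ with $|F:\Rad(F)|\leq k$ have bounded order.
\end{enumerate}
Then $\Forb(\cF)$ is arboreal.
\end{thm}

\begin{proof}
Take $\Delta$ and $R_0$ as in the proof of Theorem~\ref{thm:main}. By (b), we may choose $m\geq 2$ divisible by the order of every $F\in\cF$ with $|F:\Rad(F)|\leq|\Delta/R_0|$. Define $R_n$, $Q_n$ and $\Sigma_n$ as before, using this $m$. The kernel of $Q_n\to Q_0$ is solvable, so every member of $\Sigma_n$ has order dividing $m$. By (a), the image in $Q_n$ of a member of $\Sigma_{n+1}$ lies in $\Sigma_n$.

If no $\Sigma_n$ is empty, K\"onig's lemma gives $F_n\in\Sigma_n$ such that $F_{n+1}$ maps onto $F_n$. Their orders are bounded, so these maps are isomorphisms from some index $n_0$ on. Lemma~\ref{lem:thread}, applied to the chain starting at $R_{n_0}$, embeds $F_{n_0}$ in $\Delta$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:small}
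For every $k$, there is a countably infinite simple inner ultrahomogeneous locally finite group whose subgroups of order at most $k$ are all solvable.
\end{cor}

\begin{proof}
The nonsolvable groups of order at most $k$ satisfy (a) and (b).
\end{proof}

\begin{rmk}
Condition (b) cannot be dropped. The class of all nonsolvable finite groups satisfies (a), but the finite solvable groups do not form a Fra\"{i}ss\'e class. A limit $G$ would contain $C_2^3\rtimes C_7$, so $\Aut_G(C_2^3)$ would be a nontrivial solvable normal subgroup of the simple group $\GL_3(2)$.
\end{rmk}

\section{A solvable forbidden subgroup}

The classes of the preceding section contain all finite solvable groups. We now give an arboreal class that does not. Here new copies of the forbidden group can appear at each stage, and we remove them by using the primes $3$ and $2$ in turn.

Write $F=S_3\wr C_2$ as $W\rtimes D$, where $W=\F_3^2$ and $D$ is the dihedral group of order $8$ consisting of the monomial matrices. The subgroup $W$ is the unique minimal normal subgroup of $F$. The group $D$ contains four reflections, and their fixed lines are the four lines of $W$. Among any three reflections, there are two whose product is $-1$.

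\begin{lemma}\label{lem:three-two}
Let $R$ be a torsion-free normal subgroup of finite index in a finitely generated virtually free group $\Delta$. Put
\[
 R'=R^{(3)},\qquad R''=(R')^{(2)},\qquad R'''=(R'')^{(2)}.
\]
Then every copy of $F$ in $\Delta/R'''$ maps injectively to $\Delta/R$.
\end{lemma}

\begin{proof}
Let $X,X',X'',X'''$ be the corresponding graphs, and regard $F$ as a subgroup of $\Delta/R'''$. It acts on all four graphs. Since $R'/R'''$ is a $2$-group, $F$ maps injectively to $\Delta/R'$. Suppose that it does not map injectively to $\Delta/R$. Then $W$ maps into $R/R'$, and Lemma~\ref{lem:covers}(3) identifies $W$ with a $D$-submodule of $H_1(X;\F_3)$.

Let $t\in D$ be a reflection and let $w\in W$ commute with $t$. By Lemma~\ref{lem:pgroup}(2), applied to $X'''\to X''$, the graph $(X'')^{\langle t\rangle}$ is nonempty. By Lemma~\ref{lem:pgroup}(1), its image lies in one component $Y$ of $(X')^{\langle t\rangle}$. The element $w$ preserves $(X'')^{\langle t\rangle}$, so it preserves $Y$. There is therefore a path in $Y$ from a vertex $y$ to $wy$. Its projection to $X$ is the cycle $w$. Hence $w$ is supported on edges fixed by $t$.

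Choose an edge $e$ of $X$ in the support of some element of $W$, and let $\lambda(w)$ be the coefficient of $e$ in $w$. The linear form $\lambda$ vanishes on exactly one line of $W$. By the preceding paragraph, the three reflections belonging to the other lines fix $e$. Thus the central element $-1$ of $D$ fixes $e$, and $\lambda(-w)=\lambda(w)$ for all $w\in W$. This forces $\lambda=0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:solvable}
The class of finite groups that do not contain $S_3\wr C_2$ is arboreal.
\end{thm}

\begin{proof}
Let $\Delta$ be a finitely generated virtually free group not containing $F$. Choose $R_0$ as in the proof of Theorem~\ref{thm:main}, and put $R_{n+1}=R_n'''$. Each morphism $X_{R_{n+1}}\to X_{R_n}$ is both $2$-null and $3$-null. If every $\Delta/R_n$ contained a copy of $F$, then Lemma~\ref{lem:three-two} and K\"onig's lemma would give a sequence of copies satisfying the hypotheses of Lemma~\ref{lem:thread}. Then $F$ would embed in $\Delta$.
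\end{proof}

Theorem~\ref{thm:B} follows from Corollary~\ref{cor:small} and Theorems~\ref{thm:arboreal} and~\ref{thm:solvable}.

\section{Sections of homogeneous groups}\label{sec:sections}

Throughout this section, $G$ is a homogeneous locally finite group. Every finite section of $G$ is a section of a finite subgroup.

\begin{defn}
A prime $p$ is \emph{scalar} if $\Aut_G(V)$ consists of scalars for every finite elementary abelian $p$-subgroup $V$ of $G$.
\end{defn}

We will show that if some finite group is not involved in $G$, then every prime of large rank is scalar. We then show that scalar primes exclude large semisimple sections.

\begin{lemma}\label{lem:omega}
Let $P$ be a finite $p$-subgroup of $G$, and let $E$ be a maximal elementary abelian subgroup of $P$. If $\Aut_G(E)$ consists of scalars, then $E=\Omega_1(P)$.
\end{lemma}

\begin{proof}
The $p$-group $N=N_P(E)$ centralizes $E$, so $E=\Omega_1(N)$ by maximality. Hence $N_P(N)$ normalizes $E$, and $N_P(N)=N$. In a finite $p$-group, this implies $N=P$.
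\end{proof}

\begin{lemma}\label{lem:scalar}
Let $d\geq 5$, and suppose that $G$ does not involve $A_d$. If $G$ involves an elementary abelian $p$-group of rank $3d^2$, then $p$ is scalar.
\end{lemma}

\begin{proof}
First let $E\leq G$ be a finite elementary abelian $p$-group of rank at least $d$. By Lemma~\ref{lem:normal}, $\Aut_G(E)$ is normal in $\GL(E)$, so it consists of scalars or contains $\SL(E)$. The latter is impossible, since $A_d\leq\SL(E)$.

Now let $V\leq G$ be an elementary abelian $p$-group of rank less than $d$, and let $x\in N_G(V)$. By Fact~\ref{fact:rank}, $G$ contains a copy $V'$ of $C_p^d$, and by homogeneity we may assume that $V\leq V'$. The finite group $L=\langle x,V'\rangle$ normalizes $V$. Let $P$ be a Sylow $p$-subgroup of $C_L(V)$ containing $V'$. By the Frattini argument, some $y\in N_L(P)$ acts on $V$ in the same way as $x$. Let $E$ be a maximal elementary abelian subgroup of $P$ containing $V'$. The first paragraph and Lemma~\ref{lem:omega} give $E=\Omega_1(P)$. Thus $y$ normalizes $E$ and acts on it as a scalar. So $x$ acts on $V$ as a scalar.
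\end{proof}

\begin{lemma}\label{lem:odd}
Let $p$ be an odd scalar prime. In a finite section of $G$, let $x$ be a $p'$-element normalizing a $p$-subgroup $\bar P$. Then $x^{p-1}$ centralizes $\bar P$, and $C_{\bar P}(x)$ is either trivial or equal to $\bar P$.
\end{lemma}

\begin{proof}
Write $\bar P\langle x\rangle$ as a quotient of a finite subgroup $L\leq G$. A Sylow $p$-subgroup $P$ of $L$ maps onto $\bar P$, and by the Frattini argument $x$ lifts to a $p'$-element $y\in N_L(P)$. By Lemma~\ref{lem:omega}, $\Omega_1(P)$ is elementary abelian, so $y$ acts on it as a scalar. If this scalar is $1$, then $y$ centralizes $P$ by Fact~\ref{fact:coprime}. Otherwise $C_P(y)=1$, and the same fact gives $C_{\bar P}(x)=1$. The first case always applies to $y^{p-1}$.
\end{proof}

The prime $2$ needs a separate argument, since an element of odd order may act nontrivially on a $2$-group while fixing all its involutions.

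\begin{lemma}\label{lem:even}
If $2$ is scalar and $f\geq 5$, then $G$ involves neither $\SL_2(2^f)$ nor $\Sz(2^f)$.
\end{lemma}

\begin{proof}
Let $S$ be one of these groups, and suppose that $L\leq G$ is a finite subgroup of least order with a quotient $L/K\cong S$. Then $L$ is perfect and $K$ lies in its Frattini subgroup. Hence $K=K_2\times O$, where $K_2$ is a $2$-group and $O$ has odd order. By Lemma~\ref{lem:omega}, the normal subgroup $\Omega_1(K_2)$ is elementary abelian. Since $2$ is scalar, it is central in $L$.

Suppose first that $K_2\leq Z(L)$. Then $L/O$ is a perfect central extension of $S$, so $K_2=1$ by Fact~\ref{fact:CFSG}(4). A Sylow $2$-subgroup $P$ of $L$ maps isomorphically onto one of $S$, and $N_L(P)$ maps onto its normalizer. Thus $N_L(P)$ acts nontrivially on the elementary abelian group $Z(P)$, a contradiction.

We may therefore choose a subgroup $B\leq K_2$ that is minimal subject to being normal and noncentral in $L$. Put $Z=B\cap Z(L)$. By minimality, $M=B/Z$ is a chief factor of $L$. It is centralized by $K_2$ and by $O$, so it is an irreducible $\F_2S$-module. It is not the trivial module. Otherwise $[B,L,L]=1$, and the three subgroups lemma would give $[B,L]=1$, because $L$ is perfect.

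Define
\[
 \theta\colon M\longrightarrow Z/Z^2,\qquad \theta(bZ)=b^2Z^2.
\]
This map is $S$-invariant. It is quadratic, since its polarization is induced by the commutator. Moreover, it vanishes only at $0$. Indeed, if $b^2=z^2$ with $z\in Z$, then $bz^{-1}\in B\cap\Omega_1(K_2)\leq Z$. Composing $\theta$ with linear forms on $Z/Z^2$, we see that the $S$-invariant quadratic forms on $M$ have no common zero other than $0$.

Let $\mathbb E=\operatorname{End}_S(M)$, a field with $2^e$ elements. The invariant bilinear forms on $M$ form the space $\operatorname{Hom}_S(M,M^*)$, whose dimension over $\F_2$ is at most $e$. An invariant quadratic form with zero polarization is an invariant linear form, and hence is zero. So the invariant quadratic forms also form a space of dimension at most $e$. Applying the Chevalley--Warning theorem to a basis of this space gives $\dim_{\F_2}M\leq 2e$. As $S$ is a nonabelian simple group, it follows that $\dim_{\mathbb E}M=2$ and $S\leq\SL_2(\mathbb E)$.

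A Sylow $2$-subgroup of $S$ now fixes a unique line $\mathbb Ev$. By Fact~\ref{fact:CFSG}(4), this line is preserved by an element $x\in S$ of order $2^f-1$. The eigenvalues of $x$ are mutually inverse, so its eigenvalue $\mu$ on $\mathbb Ev$ has order $2^f-1$. Thus $M_0=\F_2(\mu)v$ has dimension $f$ over $\F_2$, and $\langle x\rangle$ is transitive on its nonzero vectors. The map $\theta$ takes a single nonzero value on these vectors. Composing with a suitable linear form gives one quadratic form on $M_0$ with no nontrivial zero. Since $f>2$, this contradicts the Chevalley--Warning theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that some finite group is not involved in $G$. Then $A_d$ is not involved in $G$ for some $d\geq 5$. Put $k=6d^2$.

We first show that if $G$ involves a product $S_1\times\cdots\times S_j$ of nonabelian finite simple groups, then $j\leq k$. Let $p\in\{3,5\}$, and suppose that $p$ divides the orders of at least $3d^2$ factors, including $S_1$ and $S_2$. Then $p$ is scalar by Lemma~\ref{lem:scalar}. By Frobenius's normal $p$-complement theorem, some $p'$-element $x\in S_1$ normalizes a $p$-subgroup $P_1\leq S_1$ without centralizing it. If $P_2$ is a nontrivial $p$-subgroup of $S_2$, then the action of $x$ on $P_1\times P_2$ contradicts Lemma~\ref{lem:odd}. The bound on $j$ now follows from Fact~\ref{fact:CFSG}(1).

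Next we show that $G$ involves only finitely many nonabelian finite simple groups. Take $n$ as in Fact~\ref{fact:CFSG}(2). Choose $J\geq\max\{J(n),k!\}$ so large that every such section of order greater than $J$ is of Lie type, of rank at most $n$, in a unique characteristic. Call these sections \emph{large}.

Let $L\leq G$ be finite. The socle of $L/\Rad(L)$ is a product $S_1\times\cdots\times S_j$ of nonabelian simple groups with $j\leq k$, and $L/\Rad(L)$ embeds in the automorphism group of this product. The groups $\operatorname{Out}(S_i)$ are solvable, and the factors are permuted by a group of order at most $k!$. Hence every large section of $L$ is involved in some $S_i$. Each $S_i$ has a faithful representation of degree at most $n$ over a finite field, so all its large sections have the same characteristic, by Theorem~\ref{thm:LP}. Thus the large sections of $L$ have at most $k$ characteristics. Any finitely many large sections of $G$ occur in a common finite subgroup, so the same bound holds for $G$.

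If there were infinitely many large sections, then some characteristic $p$ would occur with arbitrarily large fields. By Fact~\ref{fact:CFSG}(3), $G$ would involve $\PSL_2(p^f)$ for arbitrarily large $f$, or else $p=2$ and $G$ would involve $\Sz(2^f)$ for arbitrarily large $f$. These groups contain $C_p^f$, so $p$ would be scalar by Lemma~\ref{lem:scalar}. For $p=2$, this contradicts Lemma~\ref{lem:even}. For odd $p$ and $f\geq 2$, the group $\PSL_2(p^f)$ contains a cyclic subgroup of order $(p^f-1)/2>p-1$ acting faithfully on a Sylow $p$-subgroup. This contradicts Lemma~\ref{lem:odd}.

We conclude that the socle of $L/\Rad(L)$ has bounded order as $L$ ranges over the finite subgroups of $G$. Hence $|L:\Rad(L)|$ attains a maximum $c$, say at $L_0$. If $L\leq L'$ are finite subgroups and $|L:\Rad(L)|=c$, then
\[
 c\geq|L':\Rad(L')|\geq|L:L\cap\Rad(L')|\geq|L:\Rad(L)|=c.
\]
Thus $|L':\Rad(L')|=c$ and $L\cap\Rad(L')=\Rad(L)$. The union of the groups $\Rad(L)$, over all finite $L\geq L_0$, is therefore a locally solvable normal subgroup of index $c$ in $G$.
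\end{proof}

\begin{cor}
Let $G$ be a countable homogeneous locally finite group. The following are equivalent.
\begin{enumerate}
\item $G$ is isomorphic to $\Ha$.
\item $G$ is not virtually locally solvable, and its age is closed under quotients.
\item $G$ is infinite and is the union of a chain of finite simple groups.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2). It also implies (3), by Theorem~\ref{thm:Fraisse} and the fact that every finite group embeds in a finite alternating group. If (2) holds, then $G$ involves every finite group by Theorem~\ref{thm:C}. Its age therefore contains every finite group, and $G\cong\Ha$.

Suppose that (3) holds. Then $G$ contains nonabelian finite simple groups of unbounded order, so it is not virtually locally solvable. By Theorem~\ref{thm:C}, it involves every $A_N$. If $G$ contained no copy of some $A_d$, then Fact~\ref{fact:CFSG}(2) would bound the degrees of faithful representations of the groups in the chain. By Theorem~\ref{thm:LP} and Fact~\ref{fact:CFSG}(3), none of them could involve $A_N$ for large $N$, a contradiction. Hence $G$ contains every alternating group, and $G\cong\Ha$.
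\end{proof}

\end{document}
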